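# Bose–Einstein condensation without threshold in the freely decaying Gross–Pitaevskii model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the unforced Gross–Pitaevskii (GP) equation in a periodic box with dissipation at small scales. Simulations by Nazarenko and Onorato suggested that Bose–Einstein condensation (BEC) takes place in this system however weak the initial field is. We prove that no initial profile has an intensity threshold in their hyperviscous model, and that almost every profile condenses at every amplitude. The vortices disappear in finite time, leaving a uniform condensate and decaying Bogolyubov waves. We then switch off the damping in an inertial range of arbitrary length. Every solution still collapses onto a single Fourier mode or decays to zero, and for almost all data a surviving mode has zero wavenumber. However, with a strong absorber outside the inertial range, weak fields can evaporate completely and a true threshold appears.

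## 1. Background and motivation

A highly occupied Bose gas, like light in a defocusing Kerr medium, obeys the GP equation. With a sink at high wavenumbers it reads

$$i\Psi_t+\Delta\Psi-|\Psi|^2\Psi=-i\Gamma\Psi, \tag{1}$$

where $\Gamma$ multiplies the Fourier mode $k$ by a damping rate $\gamma_k\ge0$.

Wave turbulence theory predicts that particles move to large scales and build a condensate carrying acoustic waves [1]. This scenario was seen numerically in decaying 3D turbulence [2] and in forced 2D turbulence [3]. Nazarenko and Onorato [4] then removed the forcing. Using the hyperviscosity $\gamma_k=\nu|k|^{16}$, they found BEC for nonlinearity parameters from $0.018$ to $1.3$, with no visible threshold.

Later work showed that the answer depends on the treatment of small scales. In the truncated conservative equation, condensation requires the energy to be below a critical value [5, 6]. Recent hyperviscous simulations describe a self-similar cooling of the 2D spectrum [7]. These studies rest on numerics, equilibrium statistics or kinetic closures. Condensation has been proved for the isotropic 3D kinetic equation [8], but this gives no information on (1) at infinite time.

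Two rigorous results are closer to our problem. Shakarov [9] proved that nearly uniform solutions of a 1D equation with nonlinear damping become relatively uniform as they decay. Elgindi, Hu and Šverák [10] removed the viscosity from finitely many modes of the 2D Navier–Stokes equations. They proved convergence to a set of steady flows and raised the question of what generic solutions do. We know of no theorem that decides whether BEC occurs in (1) for general data.

In this paper we treat data of any size and prove the following.

- For any finite set of undamped modes, every solution approaches a plane wave or zero, and almost no solution approaches a moving plane wave (Theorems 1 and 2).
- In the model of [4], the final condensate amplitude is an analytic function of the initial field. No profile has a threshold, and almost every profile condenses at all amplitudes (Theorems 3 and 4).
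- The absence of a threshold does not extend to an undamped inertial range with a strong absorber (Theorem 5).

Theorem 1 follows the scheme of [10]. The instability behind Theorem 2 is known in optics as gain through losses [11, 12]. The local part of Theorem 3 is the usual construction of an asymptotic phase [13], and it is analogous to the analytic spectral manifolds of Foias and Saut [14].

## 2. Setup for the analysis

We take a $d$-dimensional periodic box with sides $L_j$. We write $\Psi=\sum\Psi_ke^{ik\cdot x}$ and $k^2=|k|^2$, and $\langle\cdot\rangle$ is the average over the box. Throughout,

$$\gamma_k=\gamma_{-k},\qquad \gamma_0=0,\qquad \gamma_k\asymp|k|^{2n}\ \text{ for large }|k|,$$

with an integer $n>d/2$. The set $S=\{k:\gamma_k=0\}$ is then finite, and we put $\gamma_*=\min_{k\notin S}\gamma_k$. The model of [4] has $d=2$, $n=8$ and $S=\{0\}$.

The phase space is $X=H^{n+1}$, regarded as a real Hilbert space with norm $\|\cdot\|$. It is an algebra. With $A=\Gamma-i\Delta$, equation (1) becomes $\Psi_t=-A\Psi-i|\Psi|^2\Psi$. The particle density $M=\langle|\Psi|^2\rangle$ satisfies

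$$\dot M=-2\sum\gamma_k|\Psi_k|^2. \tag{2}$$

For $\Psi(0)=f$ we write $\Psi(t)=U_tf$ and $\rho(f)=\lim_{t\to\infty}M(t)$. We say that $f$ *condenses* if $\rho(f)>0$ and $\Psi(t)-\langle\Psi(t)\rangle\to0$ in $X$. A profile $f$ has a *threshold* if $\alpha f$ fails to condense for all sufficiently small $\alpha>0$ but condenses for some larger $\alpha$.

The fields whose wavevectors are integer multiples of a given $k$ form an invariant subspace $X_k$. All our arguments also apply inside it, with $S$ replaced by $S\cap\mathbb Zk$.

**Lemma 1.** *Solutions exist for all $t\ge0$, and each is bounded in every $H^s$ on $t\ge1$. For $t>0$ the map $U_t$ is real-analytic, and its derivative is compact and has dense range.*

*Proof.* Local existence and analyticity follow from Duhamel's formula and the implicit function theorem, because the nonlinearity is a polynomial on $X$. Since $M(t)\le M(0)$, the Gagliardo–Nirenberg inequality gives $\|\Psi\|_{L^6}^3\le C\|\Psi\|_{H^{2n}}^{d/2n}$. Hence

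$$\frac{d}{dt}\|\Psi\|_{H^n}^2\le-c\|\Psi\|_{H^{2n}}^2+C+C\|\Psi\|_{H^{2n}}^{1+d/2n}.$$

As $d<2n$, the $H^n$ norm stays bounded. The estimate $\|e^{-tA}\|_{H^s\to H^{s+n}}\le C(1+t^{-1/2})$ in Duhamel's formula then gives global existence, the higher bounds, and compactness of the derivative.

For the range we use the logarithmic convexity argument of [15]. The linearised equation is $v_t=-Av+B(t)v$, with $B(t)$ bounded on $X$. A nonzero vector orthogonal to the range of $DU_t$ would give a solution of the adjoint equation $\varphi_s=-A^*\varphi+B(t-s)^*\varphi$ with $\varphi(0)\ne0$ and $\varphi(t)=0$. For $s>0$, and while $\varphi\neq0$, put $\ell=(\Gamma\varphi,\varphi)/\|\varphi\|^2$. The skew operator $i\Delta$ commutes with $\Gamma$, so

$$\dot\ell=\frac{-2\|(\Gamma-\ell)\varphi\|^2+2((\Gamma-\ell)\varphi,B^*\varphi)}{\|\varphi\|^2}\le\frac{\|B\|^2}{2},\qquad \frac{d}{ds}\log\|\varphi\|\ge-\ell-\|B\|.$$

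Thus $\varphi$ cannot vanish in finite time. ∎

We call a set of data *negligible* if it is meagre in $X$ and is null for every Gaussian measure $\mu$ with full support in $X$. "Almost every" means outside a negligible set. The Cameron–Martin space $\mathcal H$ of such a measure is dense in $X$, and translations by its elements preserve null sets [16].

**Lemma 2.** *Let $Z\subset X$ be closed and let $V\subset\mathcal H$ be a finite-dimensional subspace. If $Z$ meets every translate of $V$ in a Lebesgue-null set, then $Z$ is nowhere dense and $\mu(Z)=0$.*

*Proof.* The set $Z$ contains no ball. By Fubini's theorem $\int_V\mu(Z-v)\,dv=0$, so one translate of $Z$ is null, and therefore so is $Z$. ∎

## 3. Analytical results

### 3.1 Evolving spectra

We begin with the spectrum. At late times it concentrates on one wavevector, even when many modes are undamped.

**Theorem 1.** *For every $f\in X$ there is $k\in S$ such that, with $\rho=\rho(f)$,*

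$$\inf_\theta\big\|\Psi(t)-\sqrt\rho\,e^{i(k\cdot x+\theta)}\big\|_{H^s}\to0\quad\text{for every }s.$$

*If $\rho>0$, then after a finite time $\Psi$ has no zeros, and hence no vortices.*

*Proof.* By Lemma 1, the set of limit points of the orbit is nonempty, compact, connected and invariant. On this set $M=\rho$. By (2), any solution inside it has Fourier support in $S$ at all times.

Take such a solution, and choose a time at which its support $S'$ has the most elements. The support equals $S'$ at nearby times too. So $\Psi_t$, and therefore $|\Psi|^2\Psi$, is supported in $S'$.

Suppose that $S'$ has at least two elements. Choose a linear function that is injective on $S'$, with its maximum at $k_+$ and its minimum at $k_-$. The wavevector $2k_+-k_-$ lies outside $S'$ and has only one representation $k_1+k_2-k_3$ with $k_j\in S'$. Its coefficient in $|\Psi|^2\Psi$ is $\Psi_{k_+}^2\bar\Psi_{k_-}\ne0$, a contradiction.

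Every limit point is thus a plane wave of density $\rho$. If $\rho>0$, connectedness forces them all to have the same $k$. Convergence in each $H^s$ follows by interpolation. In particular $|\Psi|\to\sqrt\rho$ uniformly. ∎

### 3.2 Selection of zero wavenumber and growth of correlation length

Every plane wave with $k\in S$ is an exact solution, so Theorem 1 cannot be improved for all data. However, the damping destabilises each moving wave.

**Theorem 2.** *The data for which $\rho>0$ and $k\ne0$ in Theorem 1 form a negligible set. Thus almost every solution either condenses or tends to zero.*

*Proof.* Fix $k\in S\setminus\{0\}$.

*Linear instability.* Let $p\in S$ minimise $p\cdot k$, and put $q=k-p$. Since $S=-S$, the vector $k+q=2k-p$ lies outside $S$. Hence $\gamma_{k-q}=0$ and $\gamma:=\gamma_{k+q}>0$.

Write $\Psi=e^{i(k\cdot x-(k^2+\rho)t)}(\sqrt\rho+v)$ and $b=q^2+\rho$. To first order, the pair $(v_q,\bar v_{-q})$ evolves with the matrix

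$$-2ik\cdot q+\begin{pmatrix}-\gamma-ib&-i\rho\\ i\rho&ib\end{pmatrix}.$$

Its eigenvalues are $-2ik\cdot q-\gamma/2\pm(\lambda'+i\lambda'')$, where

$$\lambda'^2-\lambda''^2=\gamma^2/4-b^2+\rho^2,\qquad \lambda'\lambda''=\gamma b/2.$$

If $|\lambda'|\le\gamma/2$, the second equation gives $|\lambda''|\ge b$, which contradicts the first. So one eigenvalue has positive real part, for every $\rho>0$.

*Trapped orbits.* Define $\mathcal F(\Psi)$ as $U_1\Psi$ multiplied by the phase factor that restores the argument of $\Psi_k$. This map is smooth near each wave $ce^{ik\cdot x}$ with $c\ne0$, and each such wave is a fixed point. The derivative $T$ there is compact. It has an eigenvalue of modulus greater than one, because the phase correction vanishes to first order on the modes $k\pm q$.

Split $v=v^u+v^c$ according to the parts of the spectrum outside and inside the closed unit disc. In a suitable equivalent norm $|v|=\max(|v^u|,|v^c|)$ we have

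$$|Tv^u|\ge\kappa_u|v^u|,\qquad |Tv^c|\le\kappa_c|v^c|,\qquad \kappa_u>\kappa_c>1.$$

Take a closed ball $\mathcal B$ about the fixed point on which $|D\mathcal F-T|\le\delta$, where $\kappa_u-\delta>\kappa_c+\delta$. Suppose that two points of $\mathcal B$ differ by a vector in the open cone $\mathcal C=\{|v^u|>|v^c|\}$. Then so do their images, and $|v^u|$ is multiplied by at least $\kappa_u-\delta>1$.

Let $Z_{\mathcal B}$ be the closed set of points whose $\mathcal F$-orbit stays in $\mathcal B$. We have shown that no two of its points differ by a vector in $\mathcal C$.

*The whole basin.* The interiors of countably many such balls cover all waves $ce^{ik\cdot x}$ with $c\ne0$. If a solution has limit $(k,\rho)$ with $\rho>0$, choose integers $t_j\to\infty$ with $\Psi(t_j)\to ce^{ik\cdot x}$. The iterate $\mathcal F^l\Psi(t_j)$ is $\Psi(t_j+l)$ rotated so that its $k$-th coefficient has the argument of $\Psi_k(t_j)$. It therefore tends to $ce^{ik\cdot x}$ as $j\to\infty$, uniformly in $l$. So the initial field lies in one of countably many closed sets $U_t^{-1}Z_{\mathcal B}$ with integer $t$.

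Given any $f$, Lemma 1 provides $e\in\mathcal H$ with $DU_t(f)e\in\mathcal C$. In a small closed ball about $f$, two distinct points on a line parallel to $e$ then have images that differ by a vector in $\mathcal C$. Within this ball, each such line meets $U_t^{-1}Z_{\mathcal B}$ at most once. Countably many of these balls cover $X$, and Lemma 2 finishes the proof. ∎

For a condensing solution, the normalised correlation $\langle\Psi(\cdot+x)\bar\Psi\rangle/M$ tends to $1$ uniformly in $x$. The correlation length therefore reaches the size of the box.

### 3.3 Separating the condensate from the waves

In this subsection and the next we assume $S=\{0\}$, as in [4]. The field $u=\Psi\exp(i\int_0^tM\,ds)$ solves

$$u_t=-Au-i\big(|u|^2-\langle|u|^2\rangle\big)u. \tag{3}$$

Every constant is an equilibrium of (3), and Lemma 1 holds for it with the same proof.

**Theorem 3.** *For every $f\in X$, the solution $u(t)$ converges exponentially to a constant $\Phi(f)$, so that $\rho(f)=|\Phi(f)|^2$. The map $\Phi:X\to\mathbb C$ is real-analytic, and its derivative is onto at every point. Consequently, the data that do not condense form a closed analytic submanifold of real codimension two.*

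*Proof.* Write $u=c+w$ with $c=\langle u\rangle$. Equation (3) becomes

$$\dot c=G(c,w):=-i\big(\bar c\langle w^2\rangle+c\langle|w|^2\rangle+\langle|w|^2w\rangle\big),\qquad w_t=L_cw+O(\|w\|^2),$$

where $L_cw=-Aw-i(|c|^2w+c^2\bar w)$. On the pair $(w_k,\bar w_{-k})$, the operator $L_c$ acts as $-\gamma_k-iT_k$, with

$$T_k=\begin{pmatrix}k^2+|c|^2&c^2\\-\bar c^2&-k^2-|c|^2\end{pmatrix},\qquad T_k^2=\omega_k^2I,\qquad \omega_k^2=k^4+2|c|^2k^2.$$

Its exponential is $e^{-\gamma_kt}(\cos\omega_kt-iT_k\omega_k^{-1}\sin\omega_kt)$. The matrices $T_k/\omega_k$ are bounded uniformly in $k\ne0$, so $\|e^{tL_c}\|\le Ce^{-\gamma_*t}$ on fields of zero mean. This includes $c=0$.

Fix $c_*\in\mathbb C$ and $0<\sigma<\gamma_*$, and write $w_t=L_{c_*}w+R(c,w)$. Every term of the polynomial $R$ contains one factor $w$ and a further factor $w$ or $c-c_*$, up to conjugation. We look for a solution with limit $\phi$ in the form $c=\phi+b(t)$, where

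$$w(t)=e^{tL_{c_*}}w^0+\int_0^te^{(t-s)L_{c_*}}R(\phi+b,w)\,ds,\qquad b(t)=-\int_t^\infty G(\phi+b,w)\,ds.$$

Use the norm $\sup_te^{\sigma t}(|b|+\|w\|)$. The right-hand sides are continuous polynomials in $(\phi,w^0,b,w)$, and their derivative in $(b,w)$ vanishes at $(c_*,0,0,0)$. The implicit function theorem gives a solution that is analytic in $(\phi,w^0)$ near $(c_*,0)$, with $w=O(\|w^0\|)$ and $b=O(\|w^0\|^2)$.

The map $(\phi,w^0)\mapsto u(0)=\phi+b(0)+w^0$ has derivative equal to the identity at $(c_*,0)$. It is therefore a local analytic diffeomorphism. This proves the theorem in a neighbourhood of each constant.

By Theorem 1, every solution of (3) has a constant limit point, so at some time $t$ it enters one of these neighbourhoods. Near $f$, the map $\Phi$ is then the composition of the local map with the time-$t$ map of (3). Hence it is analytic. By Lemma 1, the range of $D\Phi(f)$ is a dense real subspace of $\mathbb C$, so it is all of $\mathbb C$. ∎

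The proof also identifies the wave component. With $c_*=\Phi(f)$, the quantities $R$, $c-\Phi$ and $M-\rho$ are $O(e^{-2\sigma t})$. Take $2\sigma$ different from all the $\gamma_k$, and integrate the finitely many modes with $\gamma_k<2\sigma$ from $t=\infty$. This gives

$$\Psi=e^{-i(\rho t+\theta)}\big(\Phi+e^{tL_\Phi}w^\infty\big)+O(e^{-2\sigma t})$$

for a constant $\theta$ and a trigonometric polynomial $w^\infty$ of zero mean. The two terms correspond to the two components of the wavenumber–frequency plots in [4]:

- the condensate, at frequency $\rho$;
- Bogolyubov waves, at frequencies $\rho\pm\sqrt{k^4+2\rho k^2}$, damped at the rates $\gamma_k$.

### 3.4 Absence of an intensity threshold

We can now answer the question posed in [4].

**Theorem 4.** *Let $S=\{0\}$.*

*(a) No profile has a threshold. More precisely, either $\alpha f$ condenses for no $\alpha>0$, or it condenses for all $\alpha>0$ except finitely many in each bounded interval.*

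*(b) For almost every $f$, the field $\alpha f$ condenses for every $\alpha>0$.*

*(c) As $\alpha\to0$, $\Phi(\alpha f)=\alpha f_0+O(\alpha^3)$. If $f_0=0$, then $\Phi(\alpha f)=\alpha^3Q(f)+O(\alpha^5)$, where*

$$Q(f)=-i\sum_{k,\,l,\,k+l\ne0}\frac{f_kf_l\bar f_{k+l}}{\gamma_k+\gamma_l+\gamma_{k+l}-2ik\cdot l}.$$

*Proof.* (a) The function $\alpha\mapsto\Phi(\alpha f)$ is analytic on the whole real line, including $\alpha=0$. Either it vanishes identically or its zeros have no finite accumulation point.

(b) Suppose $\Phi(\alpha_*f_*)=0$ with $\alpha_*>0$. By Theorem 3 there is a plane $V\subset\mathcal H$ along which the derivative of $f\mapsto\Phi(\alpha f)$ is invertible, for $(\alpha,f)$ in a closed neighbourhood $I\times\mathcal B$ of $(\alpha_*,f_*)$ with $I$ compact. Let $Z$ be the set of $f\in\mathcal B$ such that $\Phi(\alpha f)=0$ for some $\alpha\in I$. This set is closed.

For each translate $V'$ of $V$, the zeros in $I\times(V'\cap\mathcal B)$ lie on a smooth one-dimensional submanifold of $\mathbb R\times V'$. Its projection to $V'$ has zero area, so Lemma 2 applies to $Z$. Countably many such neighbourhoods cover all zeros with $\alpha>0$.

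(c) Use the construction in Theorem 3 with $c_*=0$. The solution is analytic and odd in $\alpha$. Hence $c=\alpha f_0+O(\alpha^3)$ and $w=\alpha e^{-tA}(f-f_0)+O(\alpha^3e^{-\sigma t})$. Substitute these into $\Phi=c(0)+\int_0^\infty G\,dt$. When $f_0=0$, only $-i\langle|w|^2w\rangle$ contributes at third order, and its time integral is $\alpha^3Q(f)$. ∎

The initial fields of [4] have prescribed moduli $|f_k|$ and independent uniform phases. Their Gaussian ring profile has a tiny but nonzero $|f_0|$. By (a) and (c), every realisation condenses at all small amplitudes, and at all other amplitudes apart from isolated values.

This conclusion does not depend on the seed $f_0$. Let $f_0=0$, and suppose that some triple $k,l,k+l$ is occupied. With the other phases fixed, $Q$ is a trigonometric polynomial in the phases of this triple. It is nonzero, since no other term cancels $f_kf_l\bar f_{k+l}$. So $Q\neq0$ almost surely, and $\rho(\alpha f)\sim|Q|^2\alpha^6$. The condensed fraction of the initial particles thus falls off continuously, like $\alpha^4$.

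"Almost every" cannot be replaced by "every" in (b). A field that changes sign under translation by half a period keeps this symmetry, so it always has zero mean.

### 3.5 Evaporation and the return of a threshold

One might expect that removing the damping from the large scales can only help condensation. The next result shows that it can create a threshold.

**Theorem 5.** *Let $k\ne0$ be a wavevector and put $K=|k|$. Suppose that $\gamma_p$ is a nondecreasing function of $|p|$, with $\gamma_p=0$ for $|p|\le K$ and $\gamma_p\ge p^2$ for $|p|>K$.*

*(a) If $\pm k$ are the only wavevectors of length $K$, there is a nonempty open cone $\mathcal V\subset X$ with the following property. For $f\in\mathcal V$ and small $\alpha>0$, the solution starting from $\alpha f$ has $M(t)\asymp t^{-1/2}$ as $t\to\infty$. The smallness condition is locally uniform in $f$.*

*(b) In any box, a nonempty relatively open set of profiles in $X_k$ has a threshold. If $S=\{0,\pm k\}$, the same holds for a nonempty open set in $X$.*

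In a 2D box with $L_1^2/L_2^2$ irrational, part (a) applies to every $k$ on a coordinate axis. The inertial range can therefore be arbitrarily long. Part (a) also shows that the second alternative in Theorem 2 cannot be dropped.

We first derive the slow dynamics of a weak field. Split $\Psi=a+z$, where $a$ contains the modes in $S$, and put $|a|^2=\sum|a_q|^2$ (the pointwise product is meant only in the cubic term $|a|^2a$). Let $N=\|\Psi\|$. Small data stay small, with $N(t)\le CN(0)$, because $|a|^2\le M(0)$ and $\frac{d}{dt}\|z\|\le-\gamma_*\|z\|+CN^3$.

For $p\notin S$ define

$$F_{p\omega}=\sum_{\substack{k_1+k_2-k_3=p\\k_1^2+k_2^2-k_3^2=\omega}}a_{k_1}a_{k_2}\bar a_{k_3},\qquad h_{p\omega}=\frac{-iF_{p\omega}}{\gamma_p+i(p^2-\omega)},\qquad W(p,\omega)=\frac{2\gamma_p}{\gamma_p^2+(p^2-\omega)^2}.$$

Set $W=0$ for $p\in S$. The field $h=\sum h_{p\omega}e^{ip\cdot x}$ is the forced response of the damped modes, and $r=z-h$ is the remainder. We write $D[\chi]=\sum_{p,\omega}\chi\,W|F_{p\omega}|^2$. The energy and the momentum along $k$ are

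$$E=\big\langle|\nabla\Psi|^2+\tfrac12|\Psi|^4\big\rangle,\qquad J=K^{-2}\sum(p\cdot k)|\Psi_p|^2.$$

Finally, let $m_\pm=|a_{\pm k}|^2$ and $m=m_++m_-$.

**Lemma 3.** *Put $\eta=|a|^3$. If $S=\{0,\pm k\}$, one may take $\eta=|a|m$ instead. For small $N$,*

$$\frac{d}{dt}\|r\|\le-\frac{\gamma_*}{2}\|r\|+CN^2\eta. \tag{4}$$

*Moreover, there are $\tilde M,\tilde E,\tilde J$, differing from $M,E,J$ by polynomials in $a,\bar a$ of size $O(\eta^2)$, such that*

$$\frac{d}{dt}(\tilde M,\tilde E,\tilde J)=-\big(D[1],\,D[\omega],\,D[p\cdot k/K^2]\big)+O\big(\|r\|^2+\eta\|r\|+N^2\eta^2\big). \tag{5}$$

*Proof.* We have $\dot a_q=-iq^2a_q-i(|a|^2a)_q+O(N^2\|z\|)$. It follows that

$$F_{p\omega}=O(\eta),\qquad \dot F_{p\omega}=-i\omega F_{p\omega}+O\big(N^2(\eta+\|r\|)\big). \tag{6}$$

When $S=\{0,\pm k\}$, the only nonzero sums are

$$F_{\pm2k,\,2K^2}=a_{\pm k}^2\bar a_0,\qquad F_{\pm2k,\,0}=2a_{\pm k}a_0\bar a_{\mp k},\qquad F_{\pm3k,\,K^2}=a_{\pm k}^2\bar a_{\mp k}. \tag{7}$$

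Each has at least two factors from the modes $\pm k$, and $(|a|^2a)_{\pm k}=O(|a|^2\sqrt m)$. So (6) holds with the smaller $\eta$ as well. By (6) and the definition of $h$, we get $r_t=-Ar+O(N^2(\eta+\|r\|))$, which proves (4).

The exact balance laws are (2) and

$$\dot J=-2K^{-2}\sum\gamma_p(p\cdot k)|z_p|^2,\qquad \dot E=-2\,\mathrm{Re}\sum\gamma_p\bar z_p\big(p^2z_p+(|\Psi|^2\Psi)_p\big).$$

Replacing $z$ by $h$, and $|\Psi|^2\Psi$ by $|a|^2a$, changes them by the error in (5). Since $p^2h_{p\omega}+F_{p\omega}=(\omega+i\gamma_p)h_{p\omega}$, each law then takes the form

$$-2\,\mathrm{Re}\sum_{p,\omega,\omega'}\gamma_p\,\chi(p,\omega)\,h_{p\omega}\bar h_{p\omega'},$$

with $\chi=1$, $\omega$ or $p\cdot k/K^2$. The terms with $\omega=\omega'$ sum to $-D[\chi]$. By (6), each other product is the time derivative of $ih_{p\omega}\bar h_{p\omega'}/(\omega-\omega')$, up to the same error. Subtracting these finitely many polynomials defines the corrected quantities. ∎

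*Proof of Theorem 5(a).* We show that a standing wave on the modes $\pm k$ loses particles more slowly than any perturbation of it. Call the other modes of $S$ interior. Their total density is comparable to

$$y=\sum_{q\in S}(K^2-q^2)|a_q|^2.$$

The terms of $F$ without interior modes are $a_{\pm k}^2\bar a_{\mp k}$, at $(p,\omega)=(\pm3k,K^2)$. The terms linear in an interior mode $q$ are

$$2a_{\pm k}\bar a_{\mp k}a_q\ \text{ at }(q\pm2k,\,q^2),\qquad a_{\pm k}^2\bar a_q\ \text{ at }(\pm2k-q,\,2K^2-q^2).$$

All these pairs $(p,\omega)$ are distinct, because $q^2<K^2$ and two interior vectors cannot differ by $4k$. With $\lambda_0=W(3k,K^2)$ we obtain

$$D[1]=\lambda_0m_+m_-(m_++m_-)+O(M^2y),$$

$$D[p\cdot k/K^2]=3\lambda_0m_+m_-(m_+-m_-)+O(M^2y),$$

$$D[\omega-K^2]=-\sum_q(K^2-q^2)|a_q|^2\sum_\pm\Big[4m_+m_-W(q\pm2k,q^2)-m_\mp^2W(q\pm2k,2K^2-q^2)\Big]+O\big((My)^{3/2}\big).$$

For $p\notin S$, the assumption $\gamma_p\ge p^2$ gives $W(p,q^2)\ge1/\gamma_p$, while always $W\le2/\gamma_p$. At least one of $q\pm2k$ lies outside $S$, and both have length at most $3K$. Therefore

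$$\lambda_1:=\min_{q\text{ interior}}\sum_\pm\big[4W(q\pm2k,q^2)-W(q\pm2k,2K^2-q^2)\big]\ge\frac{2}{\gamma_{3k}}>\lambda_0.$$

Put $\xi=K^2-\tilde E/\tilde M$ and $\zeta=\tilde J/\tilde M$, and consider the region

$$\|r\|\le M^2,\qquad|\zeta|\le\delta,\qquad\xi\le\delta^2,\qquad 0<M\le M_\delta. \tag{8}$$

In it $N^2=O(M)$, and the error in (5) is $O(M^{7/2})$. Also $\xi=y/M+O(M)$, so $\xi\ge-CM$, and $m_\pm=\frac M2(1\pm\zeta+O(|\xi|+M))$. In the slow time $d\tau=M^2dt/4$, equation (5) gives

$$\frac{d\log\tilde M}{d\tau}=-\lambda_0+O\big(\zeta^2+|\xi|+\sqrt M\big),$$

$$\frac{d\zeta}{d\tau}=-2\lambda_0\zeta+O\big(|\zeta|^3+|\xi|+\sqrt M\big),$$

$$\frac{d\xi}{d\tau}\le-(\lambda_1-\lambda_0)\xi+O\big(|\xi||\zeta|+|\xi|^{3/2}+\sqrt M\big).$$

Choose $\delta$ small, and then $M_\delta$ small. The flow points strictly inwards on $|\zeta|=\delta$ and on $\xi=\delta^2$. It does so on $\|r\|=M^2$ by (4), since $\frac{d}{dt}M^2=O(M^4)$. Thus (8) is forward invariant. Inside it $d\tilde M/dt\asymp-\tilde M^3$, which gives $M\asymp t^{-1/2}$.

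Let $\mathcal V$ consist of the profiles whose undamped part $a$ satisfies $y<\delta^2|a|^2$ and $|J(a)|<\delta|a|^2$. Start from $\alpha f$ with $f\in\mathcal V$, and wait until $t=(8/\gamma_*)\log(1/\alpha)$. By (4), $\|r\|=O(\alpha^5)$ at this time. Each $|a_q|$ has changed by only $O(\alpha^3\log(1/\alpha))$, so $M\asymp\alpha^2$. For small $\alpha$ the solution is therefore in (8). ∎

*Proof of Theorem 5(b).* We work in $X_k$, or in $X$ when $S=\{0,\pm k\}$. The undamped modes are then $0$ and $\pm k$, so part (a) applies, and we may take $\eta=|a|m$.

We first show that small nonzero constants are stable. Define

$$\mathcal L=\tilde E-\tfrac12M^2+\kappa\|r\|^2.$$

This function is continuous and vanishes on constants. We have $E-M^2/2\ge\langle|\nabla\Psi|^2\rangle\ge K^2(M-|a_0|^2)$ and $\tilde E-E=O(N^4m)$. Hence, for small $N$,

$$\mathcal L\ge\tfrac12K^2\big(M-|a_0|^2\big). \tag{9}$$

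All frequencies in (7) are nonnegative. The first pair of terms there gives $D[\omega]\ge c_1\eta^2$ as long as $m\le|a_0|^2$. Also $|\dot M|\le C(\eta^2+\|r\|^2)$. Choose $\kappa$ large, and then $N$ small. From (4) and (5),

$$\dot{\mathcal L}\le-c_2\big(\eta^2+\|r\|^2\big)\le c_3\dot M,$$

with positive constants $c_j$. Thus

$$\mathcal L(t)+c_3\big(M(0)-M(t)\big)\le\mathcal L(0).$$

For data close enough to a small nonzero constant, $\mathcal L(0)/M(0)$ is as small as we wish. By (9), we then have $M\ge\frac9{10}M(0)$ and $M-|a_0|^2\le\frac1{10}M(0)$. The condition $m\le|a_0|^2$ can therefore never fail, and $|a_0|^2\ge\frac45M(0)$ for all time. By Theorem 1, these data condense.

Now take $g=\epsilon(e^{2ik\cdot x}+e^{4ik\cdot x})$. It lies in $X_{2k}$, where only the zero mode is undamped, and

$$Q(g)=\frac{-i\epsilon^3}{2\gamma_{2k}+\gamma_{4k}-8iK^2}\ne0.$$

By Theorem 4(c), for small $\epsilon$ the solution from $g$ approaches a small nonzero constant, up to its phase. By the stability just proved and continuity of the flow, all data in an open neighbourhood $\mathcal O$ of $g$ condense.

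For small $\beta\ne0$, the profile $g+\beta\cos(k\cdot x)$ belongs to $\mathcal O$. It also belongs to $\mathcal V$, since its undamped part has $y=J=0$. For every $f$ in the nonempty open set $\mathcal O\cap\mathcal V$, the field $\alpha f$ tends to zero when $\alpha$ is small and condenses when $\alpha=1$. ∎

## 4. Conclusions

We have proved that the hyperviscous GP model of [4] has no intensity threshold for BEC. Almost every profile condenses at every amplitude, the vortices disappear in finite time, and the exceptional data form an analytic submanifold of codimension two. With an undamped inertial range, almost every solution either condenses at zero wavenumber or evaporates. A strong absorber can then produce a true threshold.

These results concern infinite time in a fixed box with fixed damping. They give no estimate of the condensation time and say nothing about the conservative equation. In [4] the smallest damping rate is below $10^{-31}$, so the exponential stage of Theorem 3 lies far beyond the simulated times. Theorems 1, 2 and 5 do not rely on any such small rate. It remains open whether evaporation can occur on an open set when the absorber is weak, and whether the condensate is stable in the full phase space for a long undamped range.

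## References

1. S. Dyachenko, A. C. Newell, A. Pushkarev and V. E. Zakharov, Physica D **57** (1992) 96.
2. N. G. Berloff and B. V. Svistunov, Phys. Rev. A **66** (2002) 013603.
3. S. Nazarenko and M. Onorato, Physica D **219** (2006) 1.
4. S. Nazarenko and M. Onorato, *Freely decaying turbulence and Bose–Einstein condensation in Gross–Pitaevski model*, arXiv:nlin/0610016.
5. C. Connaughton, C. Josserand, A. Picozzi, Y. Pomeau and S. Rica, Phys. Rev. Lett. **95** (2005) 263901.
6. S. Nazarenko, M. Onorato and D. Proment, Phys. Rev. A **90** (2014) 013624.
7. J. Laurie, S. Thalabard and S. Nazarenko, *Dynamical cooling driven by self-similar fronts in the 2D nonlinear Schrödinger model*, arXiv:2605.06396.
8. M. Escobedo and J. J. L. Velázquez, Mem. Amer. Math. Soc. **238** (2015), no. 1124.
9. B. Shakarov, *Asymptotic stability and sharp decay near homogeneous solutions of a nonlinearly damped Schrödinger equation on the torus*, arXiv:2610.16526.
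10. T. Elgindi, W. Hu and V. Šverák, *On 2d incompressible Euler equations with partial damping*, arXiv:1511.02530.
11. T. Tanemura, Y. Ozeki and K. Kikuchi, Phys. Rev. Lett. **93** (2004) 163902.
12. A. M. Perego, S. K. Turitsyn and K. Staliunas, Light Sci. Appl. **7** (2018) 43.
13. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Springer, 1981.
14. C. Foias and J.-C. Saut, Indiana Univ. Math. J. **33** (1984) 459.
15. C. Bardos and L. Tartar, Arch. Rational Mech. Anal. **50** (1973) 10.
16. V. I. Bogachev, *Gaussian Measures*, American Mathematical Society, 1998.
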